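\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\renewcommand{\P}{\mathbf{P}}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\conv}{conv}
\newcommand{\simplex}[1]{\varDelta_{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp bounds for the distance to max-zonoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent
  By a theorem of Molchanov, the norms that define max-stable
  distributions are the support functions of max-zonoids. They exhaust
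  the unconditional norms on $\R^d$ for $d=2$, but not for $d\geq3$.
  We obtain an asymptotically sharp quantitative form of this theorem.
  The largest factor separating an unconditional norm from the norms
  of max-stable distributions is $3/2$ for $d=3$ and
  $(1+o(1))\sqrt d$ for large $d$. For permutation invariant norms it
  is $(1+o(1))\log d/\log\log d$, and here the dimension can be
  replaced by the extremal coefficient. This also closes the gap
  between the known bounds for approximation of symmetric norms by
  submodular ones. Finally, an analogue of Grothendieck's theorem is
  proved for max-zonoids, with the optimal constant~$2$. It implies
  that a max-zonoid whose polar is a max-zonoid lies within a
  factor~$2$ of a generalised Orlicz ball.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A random vector $\xi$ in $\EE=[0,\infty)^d$ is \emph{semi-simple
max-stable} if its coordinates are a.s.\ positive and, for each $n$,
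the coordinatewise maximum of $n$ independent copies of $\xi$ is
distributed as $n\xi$. It is \emph{simple} if, in addition, its
marginals are unit Fr\'echet. Write $x^*=(x_1^{-1},\dots,x_d^{-1})$,
and let $h(K,x)=\sup\{\ip xy:\;y\in K\}$ be the support function of a
set $K$. Molchanov \cite[Th.~2.1 and~3.1]{mol08} proved that the
distribution functions of semi-simple max-stable vectors are exactly
\begin{equation}
  \label{eq:cdf}
  F(x)=\exp\{-h(Z,x^*)\}\,,\quad x\in(0,\infty)^d\,,
\end{equation}
where $Z$ is a full-dimensional \emph{max-zonoid}, that is, the
expectation of a random cross-polytope
$\simplex{a}=\conv\{0,a_1e_1,\dots,a_de_d\}$ with $a\in\EE$. The norms
$h(Z,|x|)$ are now also called D-norms. Their later theory can be found
in \cite{falk19,res13}.

Any unconditional norm, i.e.\ a norm that depends only on the absolute
values of the coordinates, equals $h(K,|x|)$ for a down-closed convex
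body $K\subset\EE$, called a convex corner. In the plane all convex
corners are max-zonoids, and in higher dimensions some are not
\cite[Th.~2.5]{mol08}. The aim of this paper is to determine the size
of this dimension effect. Put
\begin{equation}
  \label{eq:lambda}
  \lambda(K)=\min\{\lambda\geq1:\; Z\subset K\subset\lambda Z
  \text{ for a max-zonoid } Z\}\,.
\end{equation}
In view of (\ref{eq:cdf}), this is the least $\lambda$ such that
\begin{displaymath}
  F(x)^\lambda\leq \exp\{-h(K,x^*)\}\leq F(x)
\end{displaymath}
for some semi-simple max-stable distribution function $F$. Let
$\lambda_d$ be the supremum of $\lambda(K)$ over all convex corners in
$\R^d$, and let $\lambda_d^{\rm sym}$ be the supremum over those that
are \emph{symmetric}, i.e.\ invariant under permutations of the
coordinates. In these terms Molchanov's theorem says that
$\lambda_2=1$ and $\lambda_d>1$ for $d\geq3$. We prove that
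\begin{equation}
  \label{eq:main}
  \lambda_3=\frac32\,,\qquad
  \lambda_d=(1+o(1))\sqrt d\,,\qquad
  \lambda_d^{\rm sym}=(1+o(1))\frac{\log d}{\log\log d}\,.
\end{equation}

Section~\ref{sec:corners} collects the facts needed later, and
Section~\ref{sec:general} treats general norms. The order $\sqrt d$ is
known. The upper bound follows from John's ellipsoid theorem, cf.\
\cite{ghim09}. A lower bound of this order holds even for
approximation by the larger class of submodular norms, see
\cite[Sec.~2]{prs23} and, for set functions, \cite{bad12}. The new
point is the constant~$1$. It means that in the worst case the whole
family of max-stable laws does asymptotically no better than the
rescaled logistic laws with parameter $1/2$.

Section~\ref{sec:sym} concerns symmetric norms, which correspond to
exchangeable distributions. The closest earlier work is by Patton,
Russo and Singla \cite[Sec.~2.2]{prs23}. They approximate a symmetric
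norm by an ordered norm within a factor $O(\log\theta)$, where
$\theta=\|(1,\dots,1)\|/\|e_1\|\leq d$. This bound carries over to
max-zonoids, for instance by \cite[Th.~1.3]{dev13}. They also show
that submodular norms may need a factor of order
$\log d/\log\log d$. We improve the upper bound to
$(1+o(1))\log\theta/\log\log\theta$, uniformly in the dimension, and
show that the constant~$1$ is optimal both for max-zonoids and for
submodular norms.

In \cite[Sec.~7]{mol08} it was left open when the polar of a
max-zonoid is again a max-zonoid. Section~\ref{sec:duality} settles
the version of this question that allows dimension-free factors. A
convex corner and its polar are both close to max-zonoids exactly when
the corner is close to a generalised Orlicz ball. This follows from a
sandwich theorem, whose optimal constant is shown to be~$2$. We do not
determine the exact values of $\lambda_d$ for $d\geq4$, and we do not
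give an isometric classification in the duality problem.

\section{Convex corners and max-zonoids}
\label{sec:corners}

Inequalities between vectors, as well as $\vee$ and $\wedge$, are
coordinatewise. Write $[n]=\{1,\dots,n\}$ and $e_S=\sum_{i\in S}e_i$,
so that $e_{[0]}=0$. The unit cross-polytope
$\{r\in\EE:\;\sum r_i\leq1\}$ is denoted by $\varDelta$. Logarithms
are natural.

A set $K\subset\EE$ is \emph{down-closed} if $0\leq z\leq y\in K$
implies $z\in K$. For down-closed compact convex sets, inclusion is
equivalent to the inequality between their support functions on $\EE$.
For this reason support functions are considered only on $\EE$. Such a
set is a \emph{convex corner} if it has non-empty interior. Its polar
\begin{displaymath}
  K^o=\{x\in\EE:\; h(K,x)\leq1\}
\end{displaymath}
is then a convex corner, and $K^{oo}=K$. A corner is
\emph{standardised} if $h(K,e_i)=1$ for all $i$, equivalently, if
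$\varDelta\subset K\subset[0,1]^d$.

A max-zonoid is a down-closed compact convex set $Z$ with
\begin{equation}
  \label{eq:mz}
  h(Z,x)=\E\max_{1\leq i\leq d}a_ix_i\,,\quad x\in\EE\,,
\end{equation}
for an integrable random vector $a$ in $\EE$. Standardised max-zonoids
are called \emph{dependency sets} and correspond to simple max-stable
laws. We use the following facts from \cite{mol08}. The family of
max-zonoids is closed under Minkowski sums, rescaling of the
coordinates and coordinate projections. It contains all planar convex
corners and the sets with support functions $\|x\|_p$,
$1\leq p\leq\infty$. Finite Minkowski sums of cross-polytopes are
dense in it in the Hausdorff metric.

The expectation in (\ref{eq:mz}) can be written as an integral with
respect to a measure on the unit simplex, of total mass
$\sum_ih(Z,e_i)$. By weak compactness of bounded sets of such
measures, the max-zonoids contained in a given corner form a compact
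family. Hence the minimum in (\ref{eq:lambda}) is attained, and
$\lambda(K)=1$ if and only if $K$ is a max-zonoid. Rescaling the
coordinates does not change $\lambda(K)$.

Each function $g(x)=\max_ia_ix_i$ is \emph{submodular}, meaning that
\begin{equation}
  \label{eq:submod}
  g(x\vee x')+g(x\wedge x')\leq g(x)+g(x')\,,\quad x,x'\in\EE\,.
\end{equation}
Therefore the support function of every max-zonoid is submodular.

\begin{definition}
  \label{def:orlicz}
  Let $A_1,\dots,A_d:[0,1]\to[0,\infty)$ be continuous, concave and
  non-decreasing, with $A_i(1)>0$. The set
  \begin{displaymath}
    B=\{y\in\EE:\; y\leq(A_1(r_1),\dots,A_d(r_d))
    \text{ for some } r\in\varDelta\}
  \end{displaymath}
  is called an \emph{Orlicz corner}.
\end{definition}

With $M_i(t)=\inf\{r\in[0,1]:\;A_i(r)\geq t\}$ and
$\inf\emptyset=\infty$, we have
\begin{equation}
  \label{eq:modular}
  B=\Big\{y\in\EE:\;\sum_i M_i(y_i)\leq1\Big\}\,,
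\end{equation}
so that $B$ is the positive part of a generalised Orlicz
(Musielak--Orlicz) ball. Conversely, let the $M_i$ be finite, convex,
non-decreasing and unbounded, with $M_i(0)=0$. Then (\ref{eq:modular})
is the Orlicz corner with $A_i(r)=\max\{t:\;M_i(t)\leq r\}$.

The next lemma is known. Its first part is a form of the equivalence
between Orlicz norms and expected maxima of independent random
variables \cite{acpp,glsw02,ks85}. Its second part is the classical
comparison of the Orlicz and Luxemburg norms. We include the short
proof.

\begin{lemma}
  \label{lem:orlicz}
  Let $B$ be an Orlicz corner.
  \begin{description}
  \item[(i)] There is a max-zonoid $Z$ with $Z\subset B\subset2Z$. It
    can be chosen symmetric if $A_1=\cdots=A_d$.
  \item[(ii)] There is an Orlicz corner $B'$ with
    $B^o\subset B'\subset2B^o$.
  \end{description}
\end{lemma}
\begin{proof}
  Note that $h(B,x)=\max_{r\in\varDelta}\sum_ix_iA_i(r_i)$.

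  (i) Let $a_i=A_i'(U_i)$, where the $U_i$ are independent and uniform
  on $[0,1]$. Define the max-zonoid $Z$ by
  \begin{displaymath}
    h(Z,x)=\sum_iA_i(0)x_i+\E\max_ia_ix_i\,.
  \end{displaymath}
  Since $A_i'$ is non-increasing, $\E[a_i;G]\leq A_i(\P(G))-A_i(0)$ for
  every event $G$, with equality if $G=\{U_i\leq r_i\}$. Partitioning
  the probability space according to the first index at which the
  maximum is attained yields $h(Z,x)\leq h(B,x)$.

  Now fix $r\in\varDelta$, and let $N_i$ be the number of $j\neq i$
  with $U_j\leq r_j$. Then $\E N_i\leq1$, and $N_i$ is independent of
  $U_i$. Bound the maximum from below by the average over the indices
  with $U_i\leq r_i$. By Jensen's inequality,
  \begin{displaymath}
    \E\max_ia_ix_i\geq\sum_ix_i\E[a_i;U_i\leq r_i]\,\E\frac1{1+N_i}
    \geq\frac12\sum_ix_i(A_i(r_i)-A_i(0))\,.
  \end{displaymath}
  Thus $h(B,x)\leq2h(Z,x)$.

  (ii) Put $M_i^*(t)=\max_{0\leq r\leq1}(tA_i(r)-r)$ and
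  $B'=\{x\in\EE:\;\sum_iM_i^*(x_i)\leq1\}$. Since
  $h(B,x)\leq1+\sum_iM_i^*(x_i)$, we have $B'\subset2B^o$. If
  $x\notin B'$, then $\sum_ix_iA_i(r_i)>1+\sum_ir_i$ for some
  $r\in[0,1]^d$. Let $\rho=\max(1,\sum_ir_i)$. Then
  $r/\rho\in\varDelta$, and $A_i(r_i/\rho)\geq A_i(r_i)/\rho$ by
  concavity. Hence $h(B,x)>1$, i.e.\ $x\notin B^o$.
\end{proof}

\section{The dimension effect}
\label{sec:general}

The lower bound for $\lambda_d$ uses two families of sets that no
max-zonoid can distinguish well, although a norm can. Let $q$ be a
prime power. The projective plane of order $q$ has $n=q^2+q+1$ points
and $n$ lines. Each line has $q+1$ points, and each point lies on $q+1$
lines. Two distinct points lie on exactly one line, and two distinct
lines have exactly one common point.

\begin{lemma}
  \label{lem:plane}
  The lines can be split into two classes $\mathcal L_+$ and
  $\mathcal L_-$ so that, for every set $S$ of points, the numbers
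  $N_\pm(S)$ of lines from $\mathcal L_\pm$ that meet $S$ satisfy
  \begin{displaymath}
    |N_+(S)-N_-(S)|\leq\eta\,(N_+(S)+N_-(S))\,,\qquad
    \eta=15\sqrt{(\log n)/q}\,.
  \end{displaymath}
\end{lemma}
\begin{proof}
  Let $|S|=s\geq1$, and let $N(S)$ be the number of all lines that
  meet $S$. Counting incidences gives
  \begin{displaymath}
    \sum_\ell|\ell\cap S|=s(q+1)\,,\qquad
    \sum_\ell|\ell\cap S|^2=s(q+1)+s(s-1)=s(s+q)\,.
  \end{displaymath}
  By the Cauchy--Schwarz inequality, $N(S)\geq s(q+1)^2/(s+q)$. Since
  $n\leq(q+1)^2\leq3q^2$, it follows that
  \begin{equation}
    \label{eq:count}
    \begin{aligned}
      &N(S)\geq sq/2 &&\text{if } s\leq q\,,\\
      &N(S)\geq n/2 \ \text{ and }\ n-N(S)\leq3q^3/s
      &&\text{if } s>q\,.
    \end{aligned}
  \end{equation}

  Give the lines independent symmetric random signs. By Hoeffding's
  inequality, a sum of $m$ such signs exceeds $2\sqrt{ms\log n}$ in
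  absolute value with probability at most $2n^{-2s}$. For every
  non-empty $S$, apply this with $s=|S|$ both to the lines that meet
  $S$ and to the lines that miss $S$. The total probability of failure
  is at most $\sum_{s\geq1}4n^{-s}=4/(n-1)<1$. Fix signs for which all
  these bounds hold, and let $\mathcal L_\pm$ be the two sign classes.

  Write $D(S)=N_+(S)-N_-(S)$. If $s\leq q$, then (\ref{eq:count})
  yields
  \begin{displaymath}
    \frac{|D(S)|}{N(S)}\leq2\sqrt{\frac{s\log n}{N(S)}}
    \leq2\sqrt{\frac{2\log n}q}\leq\eta\,.
  \end{displaymath}
  The two bounds for a singleton show that the sum of all $n$ signs is
  at most $4\sqrt{n\log n}$ in absolute value. If $s>q$, subtract from
  this sum the signs of the lines that miss $S$. Then
  \begin{displaymath}
    \frac{|D(S)|}{N(S)}
    \leq\frac{4\sqrt{n\log n}+2\sqrt{3q^3\log n}}{n/2}
    \leq(8+4\sqrt3)\sqrt{\frac{\log n}q}\leq\eta\,. \qedhere
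  \end{displaymath}
\end{proof}

\begin{theorem}
  \label{thr:general}
  We have $\lambda_d\leq\sqrt d$ for all $d$, and
  $\lambda_d/\sqrt d\to1$ as $d\to\infty$. If $d=q^2+q+1$ for a prime
  power $q$, then
  \begin{displaymath}
    \lambda_d\geq\sqrt d-O\big(d^{1/4}\sqrt{\log d}\,\big)\,.
  \end{displaymath}
\end{theorem}
\begin{proof}
  \textsl{Upper bound.} Let $K$ be standardised, and let $u\in K$
  maximise the product $u_1\cdots u_d$. Differentiating
  $\sum_i\log u_i$ in the direction $y-u$ shows that
  $\sum_iy_i/u_i\leq d$ for all $y\in K$. Since $y_i\leq1$,
  \begin{equation}
    \label{eq:box}
    \sum_iy_i^2/u_i\leq d\,,\quad y\in K\,.
  \end{equation}
  The function $g(x)=(\sum_iu_ix_i^2)^{1/2}$ is the support function
  of a max-zonoid, and $g(x)^2\leq\|x\|_\infty\ip ux\leq h(K,x)^2$.
  By (\ref{eq:box}) and the Cauchy--Schwarz inequality,
  $h(K,x)\leq\sqrt d\,g(x)$.

  \textsl{Lower bound.} Take $q$ so large that $\eta<1$ in
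  Lemma~\ref{lem:plane}, and put $\rho=(1+\eta)/(1-\eta)$. Then
  $N_+(S)\leq\rho N_-(S)$ and $N_-(S)\leq\rho N_+(S)$ for all $S$. In
  particular, $|\mathcal L_-|\leq\rho|\mathcal L_+|$, and every point
  lies on a line from $\mathcal L_+$. Index the coordinates of $\R^n$
  by the points, and define a standardised corner $K$ by
  \begin{equation}
    \label{eq:lines}
    h(K,x)=\max_{\ell\in\mathcal L_+}\sum_{i\in\ell}x_i\,.
  \end{equation}
  Then $h(K,e_\ell)=q+1$ for $\ell\in\mathcal L_+$, while
  $h(K,e_\ell)=1$ for $\ell\in\mathcal L_-$.

  For any max-zonoid $Z$ given by (\ref{eq:mz}),
  \begin{displaymath}
    \sum_{\ell\in\mathcal L_\pm}h(Z,e_\ell)
    =\E\int_0^\infty N_\pm(\{i:\;a_i>t\})\,dt\,.
  \end{displaymath}
  If $Z\subset K\subset\lambda Z$, it follows that
  \begin{displaymath}
    \frac{q+1}\lambda\,|\mathcal L_+|
    \leq\sum_{\ell\in\mathcal L_+}h(Z,e_\ell)
    \leq\rho\sum_{\ell\in\mathcal L_-}h(Z,e_\ell)
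    \leq\rho|\mathcal L_-|\leq\rho^2|\mathcal L_+|\,.
  \end{displaymath}
  Thus $\lambda_n\geq(q+1)\rho^{-2}\geq\sqrt n\,(1-4\eta)$, which is
  the last assertion.

  Projecting onto the first $n$ coordinates shows that
  $\lambda(K\times[0,1]^{d-n})\geq\lambda(K)$ for $d\geq n$. By the
  prime number theorem, the largest prime $q$ with $q^2+q+1\leq d$
  satisfies $q/\sqrt d\to1$. Hence $\lambda_d/\sqrt d\to1$.
\end{proof}

Definition (\ref{eq:lambda}) allows the marginals of the approximating
law to have different scales. The asymptotic answer is the same if
only multiples of dependency sets are allowed.

\begin{prop}
  \label{prop:marginals}
  For each standardised corner $K$ there are a dependency set $Z$ and
  $c>0$ such that $cZ\subset K\subset(\sqrt d+2d^{1/3})\,cZ$.
\end{prop}
\begin{proof}
  With $u$ from the previous proof, let
  $I=\{i:\;u_i\leq d^{-1/3}\}$ and
  \begin{displaymath}
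    g_0(x)=\Big(\sum_{i\in I}u_ix_i^2\Big)^{1/2}
    +d^{-1/2}\sum_{i\notin I}x_i\,.
  \end{displaymath}
  By (\ref{eq:box}) and $K\subset[0,1]^d$, we have
  $h(K,x)\leq\sqrt d\,g_0(x)$. The second summand is at most
  $d^{-1/6}\ip ux$, whence $g_0(x)\leq(1+d^{-1/6})h(K,x)$. Since
  $g_0(e_i)\leq d^{-1/6}$ for all $i$,
  \begin{displaymath}
    g(x)=g_0(x)+\max_i\,(d^{-1/6}-g_0(e_i))x_i
  \end{displaymath}
  is the support function of $d^{-1/6}Z$ for a dependency set $Z$.
  The claim follows from
  $d^{-1/2}h(K,x)\leq g(x)\leq(1+2d^{-1/6})h(K,x)$.
\end{proof}

In dimension three, where the effect first appears, its size can be
found exactly.

\begin{prop}
  \label{prop:three}
  $\lambda_3=3/2$.
\end{prop}
\begin{proof}
  Let $x^{(i)}$ be $x$ with its $i$th coordinate replaced by zero.
  Planar corners are max-zonoids, so
  $g(x)=\frac13\sum_ih(K,x^{(i)})$ is the support function of a
  max-zonoid. From $x^{(i)}\leq x=\frac12\sum_jx^{(j)}$ we obtain
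  $g(x)\leq h(K,x)\leq\frac32g(x)$.

  Now let $h(K,x)=\max(x_1+x_2,x_3)$ and $Z\subset K\subset\lambda Z$.
  By (\ref{eq:submod}),
  \begin{displaymath}
    3/\lambda\leq h(Z,e_1+e_2+e_3)+h(Z,e_3)
    \leq h(Z,e_1+e_3)+h(Z,e_2+e_3)\leq2\,. \qedhere
  \end{displaymath}
\end{proof}

\section{Exchangeable case}
\label{sec:sym}

If $h(K,e_i)$ does not depend on $i$, put
\begin{displaymath}
  \theta(K)=\frac{h(K,e_{[d]})}{h(K,e_1)}\in[1,d]\,.
\end{displaymath}
For a dependency set this is the extremal coefficient of the
corresponding law. A standardised corner lies between $\varDelta$ and
$\theta(K)\varDelta$, so that $\lambda(K)\leq\theta(K)$. The corners
(\ref{eq:lines}) have $\theta(K)=q+1$ and show that this bound is
asymptotically attained. For symmetric corners the true bound is much
smaller.

\begin{theorem}
  \label{thr:sym}
  \leavevmode
  \begin{description}
  \item[(i)] For every symmetric convex corner $K$ with
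    $\theta(K)\leq\theta$ there is a symmetric max-zonoid $Z$ such
    that
    \begin{displaymath}
      Z\subset K\subset(1+o(1))\frac{\log\theta}{\log\log\theta}\,Z\,.
    \end{displaymath}
    The term $o(1)$ depends only on $\theta$, not on $K$ or $d$, and
    tends to zero as $\theta\to\infty$.
  \item[(ii)] For all large $d$ there is a symmetric convex corner $K$
    in $\R^d$ with the following property. If $g$ is submodular and
    $h(K,\cdot)\leq g\leq\lambda h(K,\cdot)$ on $\EE$, then
    $\lambda\geq(1-o(1))\log d/\log\log d$.
  \end{description}
  In particular, $\lambda_d^{\rm sym}=(1+o(1))\log d/\log\log d$.
\end{theorem}

The proof needs two lemmas. Call $x\in\EE$ \emph{decreasing} if
$x_1\geq\cdots\geq x_d$. Let $T_n(x)$ be the sum of the $n$ largest
coordinates of $x$. In both lemmas $K$ is a standardised symmetric
corner and $h=h(K,\cdot)$. The first lemma reduces uniform
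approximation to approximation on average.

\begin{lemma}
  \label{lem:minimax}
  Let $\lambda\geq1$. Assume that, for each random decreasing vector
  $X$ with finitely many values and $h(X)=1$, there is a symmetric
  max-zonoid $Z\subset K$ with $\E h(Z,X)\geq1/\lambda$. Then
  $Z\subset K\subset\lambda Z$ for some symmetric max-zonoid $Z$.
\end{lemma}
\begin{proof}
  The family $\mathcal Z$ of symmetric max-zonoids contained in $K$ is
  convex and compact. Take decreasing vectors $x^1,\dots,x^N$ with
  $h(x^j)=1$. The set of all vectors $(h(Z,x^j))_{j\leq N}$,
  $Z\in\mathcal Z$, is convex and compact in $\R^N$. If it missed
  $[1/\lambda,\infty)^N$, the two sets would be strictly separated by a
  linear functional whose coefficients are non-negative and sum to
  one. This contradicts the assumption. Thus the closed subfamilies
  $\{Z\in\mathcal Z:\;h(Z,x)\geq1/\lambda\}$, indexed by decreasing $x$
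  with $h(x)=1$, have the finite intersection property. By symmetry
  and homogeneity, any common element of them satisfies
  $K\subset\lambda Z$.
\end{proof}

Put $\phi(n)=h(e_{[n]})$ for $0\leq n\leq d$, and $f(n)=\phi(n)/n$ for
$1\leq n\leq d$. The function $\phi$ is non-decreasing, with
$\phi(1)=1$ and $\phi(d)=\theta(K)$. Deleting the last $d-n$
coordinates of a vector and averaging over permutations of the others
does not increase $h$. Hence
\begin{equation}
  \label{eq:avg}
  \phi(n)x_n\leq f(n)(x_1+\cdots+x_n)\leq h(x)
  \quad\text{for decreasing } x\,.
\end{equation}
Taking $x=e_{[n-1]}$ shows that $f$ is non-increasing.

The second lemma builds from $\phi$ a max-zonoid whose support function
is large on vectors with few distinct coordinates. A related passage
from a symmetric norm to an Orlicz norm, through its values on flat
vectors, appears in \cite[App.~B]{and17}.

\begin{lemma}
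  \label{lem:few}
  For each $\delta\in(0,1)$ there is a symmetric max-zonoid whose
  support function $g$ satisfies
  \begin{equation}
    \label{eq:g-up}
    g\leq\Big(1+\frac{\log\theta(K)}{\log R}+\frac R\delta\Big)h
    \quad\text{for all } R>1\,,
  \end{equation}
  and, whenever $s\leq1/\delta$, $w_1,\dots,w_s\geq0$ and
  $m_1,\dots,m_s\in\{0,\dots,d\}$,
  \begin{equation}
    \label{eq:g-low}
    g\Big(\sum_{k=1}^sw_ke_{[m_k]}\Big)
    \geq(1-s\delta)\sum_{k=1}^sw_k\phi(m_k)\,.
  \end{equation}
\end{lemma}
\begin{proof}
  Set $f(d+1)=0$ and
  \begin{displaymath}
    \pi_n=\delta\,\frac{f(n)-f(n+1)}{\phi(n)}\geq0\,,
    \quad n=1,\dots,d\,.
  \end{displaymath}
  Since $\phi$ is non-decreasing,
  $\pi_n+\cdots+\pi_d\leq\delta f(n)/\phi(n)=\delta/n$. Let
  $\nu_1,\dots,\nu_d$ be i.i.d.\ random variables that equal $n$ with
  probability $\pi_n$ and vanish with the remaining probability. Put
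  $a_i=\phi(\nu_i)/\delta$ and $g(x)=\E\max_ia_ix_i$. Then
  \begin{equation}
    \label{eq:tails}
    \P\{\nu_i\geq n\}\leq\delta/n\,,\qquad
    \E[a_i;\nu_i\geq n]=f(n)\,,\quad n=1,\dots,d\,.
  \end{equation}

  To prove (\ref{eq:g-up}), let $x$ be decreasing with $h(x)=1$. By
  (\ref{eq:avg}), $x_i\leq1/\phi(i)$, so that $a_ix_i\leq R/\delta$
  unless $\phi(\nu_i)>R\phi(i)$. Therefore
  \begin{displaymath}
    g(x)\leq\frac R\delta+\sum_{i=1}^dx_i\E[a_i;\phi(\nu_i)>R\phi(i)]\,.
  \end{displaymath}
  Split the indices into the groups
  $\{i:\;R^k\leq\phi(i)<R^{k+1}\}$, $k\geq0$. At most
  $1+\log\theta(K)/\log R$ groups are non-empty. Let $N$ be the largest
  index in one of them. For $i$ in this group,
  $\phi(\nu_i)>R\phi(i)$ implies $\phi(\nu_i)>\phi(N)$, and so
  $\nu_i>N$. By (\ref{eq:tails}) and (\ref{eq:avg}), the group
  contributes at most $f(N)(x_1+\cdots+x_N)\leq1$ to the sum. This
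  gives (\ref{eq:g-up}).

  To prove (\ref{eq:g-low}), put $x=\sum_kw_ke_{[m_k]}$. For
  $1\leq i\leq\max_km_k$, let $n(i)$ be the smallest $m_k$ that is not
  less than $i$, and let $G_i=\{\nu_i\geq n(i)\}$. The function $n(i)$
  takes at most $s$ values, and it takes a value $m$ at most $m$ times.
  Hence $\sum_i\P(G_i)\leq s\delta$. Restrict the expectation that
  defines $g$ to the event that exactly one $G_i$ occurs. By
  independence and (\ref{eq:tails}),
  \begin{displaymath}
    g(x)\geq(1-s\delta)\sum_ix_if(n(i))
    =(1-s\delta)\sum_kw_k\sum_{i\leq m_k}f(n(i))\,.
  \end{displaymath}
  If $i\leq m_k$, then $n(i)\leq m_k$ and $f(n(i))\geq f(m_k)$. Thus
  the inner sum is at least $\phi(m_k)$.
\end{proof}

The proof of (i) rests on an alternative. Either an ordered norm is
large on average, or most of $h(X)$ comes on average from a few levels
of $X$, and then Lemma~\ref{lem:few} applies. The proof of (ii) applies
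the incremental argument of \cite[Sec.~2.2]{prs23} to a different,
lacunary, norm.

\begin{proof}[Proof of Theorem~\ref{thr:sym}]
  (i) Assume that $K$ is standardised and that $\theta$ is large. Put
  \begin{gather*}
    L=\log\theta\,,\qquad\eps=\frac1{\log L}\,,\qquad
    \kappa=\Big\lceil\frac1\eps\log\frac\theta\eps\Big\rceil
    \leq\frac{2L}\eps\,,\\
    s=\lceil8\eps^{-4}\rceil\,,\qquad\delta=\frac\eps s\,,\qquad
    R=\delta\eps^2L\,.
  \end{gather*}
  Since $\log R=\log L-O(\log\log L)$,
  \begin{displaymath}
    \Lambda=1+\frac L{\log R}+\frac R\delta=(1+o(1))\,\eps L\,.
  \end{displaymath}
  It suffices to check the assumption of Lemma~\ref{lem:minimax} with
  $\lambda=\max(\eps L,\Lambda/(1-4\eps))$.

  Let $X$ be as in that lemma. Choose $Y\in K$ as a function of $X$ so
  that $\ip XY=1$. By the symmetry of $K$ and the rearrangement
  inequality, $Y$ can be taken decreasing. Let $(X',Y')$ be an
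  independent copy of $(X,Y)$, and put
  \begin{displaymath}
    \beta=\E\ip X{Y'}=\ip{\E X}{\E Y}\,.
  \end{displaymath}

  \textsl{Case 1: $\beta\geq2/(\eps L)$.} The vector $v=\E Y$ is
  decreasing and belongs to $K$. With $v_{d+1}=0$, the function
  \begin{displaymath}
    p(x)=\sum_{n=1}^d(v_n-v_{n+1})T_n(x)
  \end{displaymath}
  equals $\ip xv$ for decreasing $x$. Hence $p\leq h$ and
  $\E p(X)=\beta$. Each $T_n$ is the support function of the Orlicz
  corner with $A_i(r)=\min(1,nr)$. Applying Lemma~\ref{lem:orlicz}(i)
  to each term yields a symmetric max-zonoid $Z$ with
  $p/2\leq h(Z,\cdot)\leq p$. Then $Z\subset K$ and
  $\E h(Z,X)\geq1/(\eps L)$.

  \textsl{Case 2: $\beta<2/(\eps L)$.} Let $t_k=(1-\eps)^k$. For
  $0\leq k<\kappa$ define
  \begin{displaymath}
    w_k=t_k-t_{k+1}\,,\qquad m_k=|\{i:\;X_i\geq t_k\}|\,,\qquad
    c_k=w_k\ip{e_{[m_k]}}Y\,.
  \end{displaymath}
  All coordinates of $X$ lie in $[0,1]$. Rounding them down to the
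  levels $t_k$ shows that
  \begin{equation}
    \label{eq:round}
    (1-\eps)X-t_\kappa e_{[d]}\leq\sum_{k<\kappa}w_ke_{[m_k]}\leq X\,.
  \end{equation}
  Since $t_\kappa\leq\eps/\theta$ and $\ip{e_{[d]}}Y\leq\theta$, we
  obtain
  \begin{equation}
    \label{eq:csum}
    1-2\eps\leq\sum_{k<\kappa}c_k\leq1\,.
  \end{equation}
  Put $l_k=c_k$ if $c_k\leq1/s$, and $l_k=0$ otherwise. Let $m_k'$,
  $c_k'$ and $l_k'$ be the same quantities for $(X',Y')$. If
  $m_k\geq m_k'$, then $w_k\ip{e_{[m_k]}}{Y'}\geq c_k'$. Otherwise
  $w_k\ip{e_{[m_k']}}Y\geq c_k$. Together with (\ref{eq:round}), this
  gives
  \begin{displaymath}
    \ip X{Y'}+\ip{X'}Y\geq\sum_{k<\kappa}\min(c_k,c_k')
    \geq s\sum_{k<\kappa}l_kl_k'\,.
  \end{displaymath}
  Take expectations, and use independence and the Cauchy--Schwarz
  inequality. The result is
  \begin{equation}
    \label{eq:light}
    \Big(\E\sum_{k<\kappa}l_k\Big)^2
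    \leq\kappa\sum_{k<\kappa}(\E l_k)^2
    \leq\frac{2\beta\kappa}s\leq\eps^2\,.
  \end{equation}

  By (\ref{eq:csum}), the random set $H=\{k<\kappa:\;c_k>1/s\}$ has at
  most $s$ elements. Let $g$ be given by Lemma~\ref{lem:few}. Using
  (\ref{eq:round}), (\ref{eq:g-low}) and
  $\ip{e_{[m]}}Y\leq\phi(m)$, we find that
  \begin{displaymath}
    g(X)\geq g\Big(\sum_{k\in H}w_ke_{[m_k]}\Big)
    \geq(1-\eps)\sum_{k\in H}c_k
    =(1-\eps)\sum_{k<\kappa}(c_k-l_k)\,.
  \end{displaymath}
  By (\ref{eq:csum}) and (\ref{eq:light}),
  $\E g(X)\geq(1-\eps)(1-3\eps)\geq1-4\eps$. By (\ref{eq:g-up}),
  $g/\Lambda$ is the support function of a symmetric max-zonoid
  $Z\subset K$. It satisfies $\E h(Z,X)\geq(1-4\eps)/\Lambda$, as
  required.

  \medskip
  (ii) Now let $L=\log d$, and put
  \begin{displaymath}
    b=\lceil\log L\rceil\,,\qquad
    J=\Big\lfloor\frac{L-1}{\log(Lb^3)}\Big\rfloor\,,\qquad
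    R=Jb^3\,,\qquad\gamma=\frac1{Jb}\,.
  \end{displaymath}
  Then $J=(1+o(1))L/\log L$ and $R^J\leq(Lb^3)^J\leq d/2$. With
  $n_j=R^j$ and $t_j=(b/R)^j$, define $K$ by
  \begin{displaymath}
    h(K,x)=\max_{1\leq j\leq J}b^{-j}T_{n_j}(x)\,.
  \end{displaymath}
  Let $g$ be submodular with $h(K,\cdot)\leq g\leq\lambda h(K,\cdot)$.
  After averaging over permutations, we may assume that $g$ is
  permutation invariant.

  Start from $y^0=0$. For $j=1,\dots,J$, obtain $y^j$ by replacing
  $\gamma n_j$ zero coordinates of $y^{j-1}$ with $t_j$. Note that
  $\gamma n_j$ is an integer. Since $\gamma\sum_{k\leq J}n_k\leq R^J$,
  the vector $y^{j-1}$ has at least $n_j$ zero coordinates. Let $G(m)$
  be the value of $g$ after $m$ of them are replaced with $t_j$. By
  (\ref{eq:submod}), $G(m+1)+G(m-1)\leq2G(m)$ for $0<m<n_j$. Moreover,
  $G(n_j)\geq b^{-j}n_jt_j=1$. Hence
  \begin{displaymath}
    g(y^j)=G(\gamma n_j)\geq(1-\gamma)g(y^{j-1})+\gamma\,,
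  \end{displaymath}
  and by induction
  \begin{displaymath}
    g(y^J)\geq1-(1-\gamma)^J\geq\gamma J\Big(1-\frac1{2b}\Big)\,.
  \end{displaymath}
  On the other hand, the sequence $t_j$ decreases, so that for each
  $j\leq J$
  \begin{displaymath}
    b^{-j}T_{n_j}(y^J)
    \leq b^{-j}\Big(\sum_{k\leq j}\gamma n_kt_k+n_jt_{j+1}\Big)
    \leq\gamma\Big(\frac b{b-1}+\frac1b\Big)\,.
  \end{displaymath}
  Thus $\lambda\geq g(y^J)/h(K,y^J)\geq(1-O(1/b))J$, which proves (ii).

  The last assertion follows because $\theta(K)\leq d$ and support
  functions of max-zonoids are submodular.
\end{proof}

The same two facts give the answer for submodular norms.

\begin{cor}
  The least factor within which every symmetric unconditional norm on
  $\R^d$ can be approximated by a submodular norm is
  $(1+o(1))\log d/\log\log d$.
\end{cor}

\section{Duality}
\label{sec:duality}

For classical centred zonoids $Z$ and $W$ with $Z$ contained in the
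polar of $W$, Grothendieck's theorem provides an ellipsoid between $Z$
and a universal multiple of that polar, see \cite{pis12}. In
particular, a zonoid whose polar is a zonoid is within a universal
factor of an ellipsoid; see \cite{rz26} for recent work on such bodies.
For max-zonoids the role of ellipsoids is played by Orlicz corners, and
the best constant can be found. In the rearrangement invariant setting,
related properties of Orlicz spaces were studied in \cite{mss98} under
the names $D$- and $D^*$-convexity. No symmetry is assumed here. The
coupling in the first step of the proof is the correlated rounding of
Kleinberg and Tardos \cite{kt02}.

\begin{theorem}
  \label{thr:groth}
  Let $Z$ and $W$ be full-dimensional max-zonoids with $Z\subset W^o$.
  Then there is an Orlicz corner $B$ such that
  \begin{displaymath}
    Z\subset B\subset2W^o\,.
  \end{displaymath}
  No constant smaller than $2$ has this property in all dimensions.
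\end{theorem}
\begin{proof}
  \textsl{Finite sums.} Assume first that $Z=\sum_u\simplex{a_u}$ and
  $W=\sum_v\simplex{b_v}$, where $u$ and $v$ run over disjoint finite
  sets. For arrays $p=(p_{ui})$ and $q=(q_{vi})$ of non-negative
  numbers, put
  \begin{displaymath}
    y_i(p)=\sum_ua_{ui}p_{ui}\,,\qquad x_i(q)=\sum_vb_{vi}q_{vi}\,,
    \qquad\Phi(p,q)=\sum_{u,v,i}a_{ui}b_{vi}\min(p_{ui},q_{vi})\,.
  \end{displaymath}
  Call $p$ \emph{admissible} if $\sum_ip_{ui}\leq1$ for all $u$, and
  likewise for $q$. Then $Z$ and $W$ consist of the points $y(p)$ and
  $x(q)$ with admissible $p$ and $q$.

  We claim that $\Phi(p,q)\leq2$ for admissible $p$ and $q$. Since
  $\Phi$ is monotone, assume that $\sum_ip_{ui}=\sum_iq_{vi}=1$ for all
  $u$ and $v$. Equip $[d]\times[0,1]$ with the product of the counting
  and Lebesgue measures. Its subsets
  \begin{displaymath}
    G_u=\{(i,t):\;t\leq p_{ui}\}\,,\qquad G_v=\{(i,t):\;t\leq q_{vi}\}
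  \end{displaymath}
  have measure one. Take a single i.i.d.\ sequence of uniform points in
  $[d]\times[0,1]$. Let $I(u)$ be the first component of the earliest
  point that falls in $G_u$, and define $I(v)$ in the same way. The
  earliest point in $G_u\cup G_v$ is uniform on this union, whose
  measure is at most $2$. Therefore
  \begin{displaymath}
    \P\{I(u)=I(v)=i\}\geq\tfrac12\min(p_{ui},q_{vi})\,.
  \end{displaymath}
  The random vectors $Y=\sum_ua_{u,I(u)}e_{I(u)}$ and
  $X=\sum_vb_{v,I(v)}e_{I(v)}$ belong to $Z$ and $W$, respectively.
  Thus $1\geq\E\ip XY\geq\Phi(p,q)/2$, and the claim follows.

  The function $\Phi$ is concave and piecewise linear. By linear
  programming duality, there are multipliers $\alpha_u,\beta_v\geq0$
  such that
  \begin{equation}
    \label{eq:lagr}
    \Phi(p,q)+\sum_u\alpha_u\Big(1-\sum_ip_{ui}\Big)
    +\sum_v\beta_v\Big(1-\sum_iq_{vi}\Big)\leq2
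  \end{equation}
  for all non-negative $p$ and $q$, admissible or not. Put
  $\alpha=\sum_u\alpha_u$. For $r\geq0$ define
  \begin{equation}
    \label{eq:Ai}
    A_i(r)=\max\Big\{\sum_ua_{ui}z_u:\;0\leq z_u\leq1,\
    \sum_u\alpha_uz_u\leq\alpha r\Big\}\,.
  \end{equation}
  These functions are continuous, concave and non-decreasing, and
  $A_i(r)=h(Z,e_i)>0$ for $r\geq1$. Let $B$ be the corresponding Orlicz
  corner.

  For an admissible $p$, let $r_i=\alpha^{-1}\sum_u\alpha_up_{ui}$, or
  $r_i=0$ if $\alpha=0$. Then $r\in\varDelta$ and
  $y_i(p)\leq A_i(r_i)$ for all $i$. Hence $Z\subset B$.

  If $y\in B$, then (\ref{eq:Ai}) provides an array $p$ with entries in
  $[0,1]$ such that $y\leq y(p)$ and
  $\sum_{u,i}\alpha_up_{ui}\leq\alpha$. For this $p$ and any admissible
  $q$, both sums with multipliers in (\ref{eq:lagr}) are non-negative.
  Since $p_{ui}q_{vi}\leq\min(p_{ui},q_{vi})$,
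  \begin{displaymath}
    \ip{x(q)}y\leq\Phi(p,q)\leq2\,.
  \end{displaymath}
  Hence $B\subset2W^o$.

  \medskip
  \textsl{General case.} Choose finite sums of cross-polytopes
  $Z_n\to Z$ and $W_n\to W$. After multiplying the sets $W_n$ by
  factors that tend to one, we have $Z_n\subset W_n^o$. The
  corresponding functions $A_{i,n}$ from (\ref{eq:Ai}) are monotone and
  uniformly bounded. By Helly's selection theorem, they converge
  pointwise on $(0,\infty)$ along a subsequence. The limits $A_i$ are
  concave and non-decreasing, with $A_i(1)=h(Z,e_i)$. Extend them to
  zero by continuity, and let $B$ be their Orlicz corner.

  Every $y\in Z$ is a limit of points $y^n\in Z_n$, and
  $y^n_i\leq A_{i,n}(r^n_i)$ for some $r^n\in\varDelta$. If $r$ is a
  limit point of $r^n$, then $y_i\leq A_i(r_i+t)$ for all $t>0$. Thus
  $y\in B$. Next, let $x\in W$. Passing to the limit gives
  $\sum_ix_iA_i(r_i)\leq2$ for all $r\in\varDelta$ with positive
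  coordinates, and then for all $r\in\varDelta$ by continuity. Thus
  $B\subset2W^o$.

  \medskip
  \textsl{Optimality.} Index the coordinates by the cells of an
  $m\times m$ table. Put $k=\lfloor\sqrt m\rfloor$ and
  $\delta=m^{-1/4}$. Choose a uniformly random set $C$ of $k$ columns.
  Given $C$, choose independently in each row one cell, uniformly among
  the columns from $C$. Let $T$ be the set of chosen cells, and define
  the max-zonoid $Z$ by
  \begin{displaymath}
    h(Z,x)=m\E\max_{i\in T}x_i\,.
  \end{displaymath}
  Let $Z'$ be the image of $Z$ under transposition of the table.

  The cell chosen in a given row is uniformly distributed in that row.
  Hence $Z$ contains the indicator vector of each row, and $Z'$
  contains that of each column. Let $B\supset Z$ be an Orlicz corner,
  written as in (\ref{eq:modular}). The numbers $M_i(1)$ sum to at most
  one along each row, and so also along some column. The indicator of
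  this column belongs to $B\cap Z'$ and has squared Euclidean norm $m$.
  Put
  \begin{displaymath}
    \mu=\max\{\ip xy:\;x\in Z',\,y\in Z\}\,,\qquad W=\mu^{-1}Z'\,.
  \end{displaymath}
  Then $Z\subset W^o$, and $B\subset cW^o$ forces $c\geq m/\mu$. It
  remains to prove that $\mu\leq m/2+o(m)$.

  For a set $S$ of cells, let $\sigma_j$ be the fraction of row $j$
  that lies in $S$, and put $\sigma=\sum_j\sigma_j=|S|/m$. Let $s_j$ be
  the same fraction among the $k$ cells of row $j$ in the columns from
  $C$. Then $\E s_j=\sigma_j$ and $\E s_j^2\leq\sigma_j^2+\sigma_j/k$.
  Since $0\leq e^{-s}-(1-s)\leq s^2$ on $[0,1]$, Jensen's inequality
  gives
  \begin{equation}
    \label{eq:miss}
    \begin{split}
      \P\{T\cap S=\emptyset\}=\E\prod_j(1-s_j)
      &\geq\E e^{-\sum_js_j}-\sum_j\E s_j^2\\
      &\geq e^{-\sigma}-\sigma\big(\max_j\sigma_j+1/k\big)\,.
    \end{split}
  \end{equation}

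  Every $y\in Z$ has entries at most $1$, column sums at most $k$ and
  total sum at most $m$. The transposed statements hold for $x\in Z'$.
  Fix such $x$ and $y$. Obtain $\bar y\in Z$ from $y$ by setting to zero
  the rows whose sums exceed $\delta m$. There are at most $1/\delta$
  such rows, and each contributes at most $k$ to $\ip xy$. Obtain
  $\bar x$ from $x$ in the same way using columns. Then
  \begin{equation}
    \label{eq:cs}
    \ip xy\leq\|\bar x\|_2\|\bar y\|_2+2k/\delta\,.
  \end{equation}
  For $0<t<1$, apply (\ref{eq:miss}) to $S=\{i:\;\bar y_i>t\}$. This
  set has $\sigma=\sigma(t)\leq1/t$ and
  $\max_j\sigma_j\leq\delta/t$. With $\tau=\delta+1/k$, integration
  over $t$ yields
  \begin{displaymath}
    \frac{h(Z,\bar y)}m
    \leq\int_0^1\big(1-e^{-\sigma(t)}+\min(1,\tau t^{-2})\big)\,dt
    \leq\int_0^1\big(1-e^{-\sigma(t)}\big)\,dt+2\sqrt\tau\,.
  \end{displaymath}
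  Furthermore, $\|\bar y\|_2^2=2m\int_0^1t\sigma(t)\,dt$, and
  $\|\bar y\|_2^2\leq h(Z,\bar y)$ because $\bar y\in Z$. The maximum of
  $1-e^{-\sigma}-t\sigma$ over $\sigma\geq0$ is $1-t+t\log t$. Hence
  \begin{displaymath}
    \|\bar y\|_2^2\leq2h(Z,\bar y)-\|\bar y\|_2^2
    \leq2m\int_0^1(1-t+t\log t)\,dt+4m\sqrt\tau
    =\frac m2+4m\sqrt\tau\,.
  \end{displaymath}
  The same bound holds for $\bar x$. Since $\tau\to0$ and
  $k/\delta\leq m^{3/4}$, inequality (\ref{eq:cs}) gives
  $\mu\leq m/2+o(m)$.
\end{proof}

For a convex corner $K$, let $\omega(K)$ be the infimum of all
$\omega\geq1$ such that $B\subset K\subset\omega B$ for some Orlicz
corner $B$.

\begin{cor}
  \label{cor:dual}
  If a convex corner $K$ and its polar $K^o$ are both max-zonoids, then
  $K\subset B\subset2K$ for an Orlicz corner $B$. For every convex
  corner $K$,
  \begin{displaymath}
    \max\Big(\frac{\lambda(K)}2,\frac{\lambda(K^o)}4\Big)
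    \leq\omega(K)\leq2\lambda(K)\lambda(K^o)\,.
  \end{displaymath}
\end{cor}
\begin{proof}
  Choose max-zonoids $Z$ and $W$ with $Z\subset K\subset\lambda(K)Z$
  and $W\subset K^o\subset\lambda(K^o)W$. Then
  $Z\subset K\subset W^o\subset\lambda(K^o)K$.
  Theorem~\ref{thr:groth} gives an Orlicz corner $B$ with
  \begin{displaymath}
    \lambda(K)^{-1}K\subset B\subset2\lambda(K^o)K\,.
  \end{displaymath}
  This proves the first assertion and the upper bound. By
  Lemma~\ref{lem:orlicz}, every Orlicz corner $B$ satisfies
  $\lambda(B)\leq2$ and $\lambda(B^o)\leq4$. The lower bound follows,
  since $B\subset K\subset\omega B$ implies
  $\omega^{-1}B^o\subset K^o\subset B^o$.
\end{proof}

Thus, on any family of convex corners of arbitrary dimensions,
$\lambda(K)$ and $\lambda(K^o)$ are both bounded if and only if
$\omega(K)$ is bounded.

\end{document}
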